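\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathfrak{p}}
\renewcommand{\Re}{\mathop{\rm Re}}

\begin{document}

\title{$R_{II}$ type recurrence, Szeg\H{o} recurrence and a short proof of the
orthogonality theorem of Ismail and Sri Ranga}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ismail and Sri Ranga proved that the polynomials of a special $R_{II}$ type
recurrence satisfy an orthogonality relation on the real line, with a measure
specified by explicit Verblunsky coefficients. We give a short proof of their
theorem. A two-line identity turns the $R_{II}$ type recurrence into the
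Szeg\H{o} recurrence. One induction then yields the orthogonality together with
its normalizing constants, and one inequality shows that no mass escapes to
infinity. The proof involves no zeros, eigenvalues, continued fractions or
passages to the limit. The same identity gives their orthogonality results for an
arbitrary positive chain sequence.
\end{abstract}

\noindent Mathematics Subject Classification. 42C05, 33C47.

\noindent Keywords. $R_{II}$ type recurrence, Szeg\H{o} recurrence, positive chain
sequences.

\section{Introduction}

Ismail and Masson \cite{IM} attached to every nondegenerate recurrence
\[
  P_{n+1}(z)=\sigma_{n+1}(z-v_{n+1})P_n(z)-u_{n+1}(z-s_n)(z-t_n)P_{n-1}(z)
\]
a linear functional that annihilates $z^jP_n(z)/\prod_{k=1}^n(z-s_k)(z-t_k)$ for
$0\le j<n$. Such recurrences are said to be of $R_{II}$ type, and Zhedanov
\cite{Zh} tied them to pencils of tridiagonal matrices. Ismail and Sri Ranga
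\cite{IS} represented the functional by a positive measure in the case
\begin{equation}\label{RII}
  P_{n+1}(x)=(x-c_{n+1})P_n(x)-d_{n+1}(x^2+1)P_{n-1}(x),\quad n\ge1.
\end{equation}
Here $P_0=1$, $P_1(x)=x-c_1$, the $c_n$ are real, and $\{d_{n+1}\}_{n\ge1}$ is a
positive chain sequence. The purpose of this paper is to simplify the proof of
their result.

The condition on $\{d_{n+1}\}$ means that it has a \emph{parameter sequence}, that
is, a sequence $\{g_n\}_{n\ge1}$ with
\[
  0\le g_1<1,\qquad 0<g_{n+1}<1,\qquad d_{n+1}=(1-g_n)g_{n+1},\quad n\ge1.
\]
The minimal parameter sequence $\{\ell_n\}$ is the one with $\ell_1=0$. The maximal
parameter sequence $\{M_n\}$ is the one that dominates all the others term by term
(see \cite[Chap.\,III]{Ch}). A parameter sequence is determined by its first term,
so $M_1>0$ whenever there is more than one.

From the theory of orthogonal polynomials on the unit circle $\T$ we need only the
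facts that give meaning to Verblunsky coefficients
\cite[Thms.\,1.5.2 and 1.7.11]{Si}. For a polynomial of degree $n$ write
$q^*(z)=z^n\overline{q(1/\bar z)}$. The monic orthogonal polynomials of a
probability measure on $\T$ with infinite support satisfy the Szeg\H{o} recurrence
\begin{equation}\label{Szego}
  \Phi_{n+1}(z)=z\Phi_n(z)-\overline{\alpha}_n\Phi_n^*(z),\quad n\ge0,
\end{equation}
and $\|\Phi_n\|^2=\prod_{j<n}(1-|\alpha_j|^2)$. The $\alpha_n$ are the Verblunsky
coefficients of the measure. Every sequence with $|\alpha_n|<1$ belongs to exactly
one such measure.

Throughout, we put
\[
  \zeta=\zeta(x)=\frac{x+i}{x-i},\qquad
  \tau_n=\prod_{j=1}^n\frac{1-ic_j}{1+ic_j},\quad n\ge0.
\]
The map $x\mapsto\zeta(x)$ is a bijection from $\R$ onto $\T\setminus\{1\}$. The
main theorem is the following.

\begin{theo}[{\cite[Thm.\,1.2]{IS}}]\label{Main}
Suppose that $\{d_{n+1}\}$ in \eqref{RII} has more than one parameter sequence. Let
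$\nu$ be the probability measure on $\T$ with Verblunsky coefficients
\[
  \beta_{n-1}=\frac1{\tau_{n-1}}\,\frac{1-2M_n-ic_n}{1-ic_n},\quad n\ge1,
\]
and define the measure $\varphi$ on $\R$ by $\varphi(E)=\nu(\zeta(E))$. Then
$\varphi(\R)=1$ and, with $\gamma_n=\prod_{k=1}^n(1-M_k)$,
\begin{equation}\label{Orth}
  \int_{-\infty}^{\infty}x^j\,\frac{P_n(x)}{(x^2+1)^n}\,d\varphi(x)
  =\gamma_n\,\delta_{n,j},\quad 0\le j\le n.
\end{equation}
\end{theo}

In \cite{IS} this measure is written $d\varphi(x)=-d\nu(\zeta(x))$, where the sign
records that $\zeta$ reverses orientation. The proof there passes through a second
theorem, valid for every positive chain sequence, which we obtain as a by-product.

\begin{theo}[{\cite[Thm.\,3.2]{IS}}]\label{Second}
For any recurrence \eqref{RII}, let $\mu$ be the probability measure on $\T$ with
Verblunsky coefficients
\[
  \alpha_{n-1}=-\frac1{\tau_n}\,\frac{1-2\ell_{n+1}-ic_{n+1}}{1-ic_{n+1}},
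  \quad n\ge1.
\]
Its monic orthogonal polynomials are given by
\begin{equation}\label{Phi}
  \Phi_{n-1}(\zeta)=\frac{-i\,2^{n-1}}{\prod_{j=1}^n(1+ic_j)}\,
  \frac{P_n(x)-(1-\ell_n)(x-i)P_{n-1}(x)}{(x-i)^{n-1}},\quad n\ge1,
\end{equation}
and
\begin{equation}\label{Norm}
  \int_\T|\Phi_n|^2\,d\mu=
  \frac{(1+c_1^2)\,4^n\prod_{j=1}^{n+1}d_{j+1}}
       {\ell_{n+2}\prod_{j=1}^{n+1}(1+c_j^2)},\quad n\ge0.
\end{equation}
If $\{d_{n+1}\}$ has more than one parameter sequence, then
$\int_\T|\zeta-1|^{-2}d\mu(\zeta)$ is finite and equals $(1+c_1^2)/(4M_1)$.
\end{theo}

The value of the last integral appears in this form in \cite{BPR}.

The route taken in \cite{IS} starts from the matrix form of \eqref{RII}. It uses
interlacing of zeros and a Cholesky factorization to build discrete measures, takes
a weak limit, and applies Wall's series criterion for chain sequences. This gives
Theorem \ref{Second}. Theorem \ref{Main} is then deduced with the help of the
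theory of para-orthogonal polynomials in \cite{BRS} and of kernel polynomials in
\cite{CFR}.

The link between \eqref{Szego} and three term recurrences is older. The parameters
$c_n$ and $g_n$ go back to Wall's version of the Schur algorithm
\cite[\S\S77--78]{Wa}, whose relation to $R_{II}$ type recurrences is explained by
Derevyagin \cite{De1,De2}. The unit circle form \eqref{Qrec} of the recurrence is,
up to normalization, that of Delsarte and Genin \cite{DG}. Costa, Felix and Sri
Ranga \cite{CFR} derived it for the Christoffel--Darboux kernels at $1$, and related
the mass at $1$ to the maximal parameter sequence.

The work closest to ours is that of Castillo, Costa, Sri Ranga and Veronese
\cite{CCRV}. They start from \eqref{Qrec} and construct a measure by means of a
continued fraction, the location of its poles, positive quadrature weights and
Helly's theorem. Wall's criterion gives the mass at $1$. At the end
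\cite[\S5]{CCRV} they reach the moment identity \eqref{Mom} below, then the
polynomials \eqref{F}, and finally the Verblunsky coefficients.

Those formulas are thus known, and our contribution is the argument. We check
directly that the polynomials \eqref{F} obey the Szeg\H{o} recurrence, in the spirit
of \cite{DG}. The last steps of \cite{CCRV} can then be run backwards, and
everything preceding them can be dropped. To exclude a mass at $1$, we observe that
it would produce a parameter sequence larger than the maximal one. This needs
neither Wall's criterion nor the limit formula for a point mass in terms of
Christoffel functions. No result of \cite{BRS,CCRV,CFR,IS} is used.

Section \ref{SecSzego} contains the algebraic identity, and Section \ref{SecMax}
completes the proof of Theorem \ref{Main}. Section \ref{SecMin}, which is not needed
for that proof, treats Theorem \ref{Second} and the principal value orthogonality
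of \cite{IS}. An example in Section \ref{SecEx} shows the role of maximality.

\section{Szeg\H{o} recurrence from the $R_{II}$ type recurrence}\label{SecSzego}

Let $a_n=(1+ic_n)/2$ and $A_n=a_1\cdots a_n$, with $A_0=1$. Then $a_n+\bar a_n=1$
and $\tau_n=\overline{A}_n/A_n$. Define polynomials $Q_n$ by $Q_{-1}=0$, $Q_0=1$ and
\begin{equation}\label{Qrec}
  Q_{n+1}(z)=(a_{n+1}z+\bar a_{n+1})Q_n(z)-d_{n+1}zQ_{n-1}(z),\quad n\ge0.
\end{equation}
The symbols $d_1$ here and $g_0$ below only multiply $Q_{-1}$, so their values do
not matter. By induction, $Q_n$ has degree $n$ and leading coefficient $A_n$, and
\begin{equation}\label{QP}
  Q_n^*=Q_n,\qquad Q_n(\zeta)=\frac{P_n(x)}{(x-i)^n}.
\end{equation}
For the second formula, divide \eqref{RII} by $(x-i)^{n+1}$ and use
$a_n\zeta+\bar a_n=(x-c_n)/(x-i)$.

\begin{lemma}\label{Key}
Let $\{g_n\}$ be any parameter sequence of $\{d_{n+1}\}$ and put
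\begin{equation}\label{F}
  F_n=Q_n-(1-g_n)Q_{n-1},\quad n\ge0.
\end{equation}
Then the monic polynomials $S_n=F_n/A_n$ satisfy
\[
  S_{n+1}=zS_n-\bar b_nS_n^*,\qquad
  b_n=\frac1{\tau_n}\,\frac{1-2g_{n+1}-ic_{n+1}}{1-ic_{n+1}},\quad n\ge0.
\]
\end{lemma}

\begin{proof}[\bf Proof]
By \eqref{QP} we have $F_n^*=Q_n-(1-g_n)zQ_{n-1}$, and so
\begin{equation}\label{Diff}
  zF_n-F_n^*=(z-1)Q_n.
\end{equation}
Substituting $\bar a_{n+1}=1-a_{n+1}$ and $d_{n+1}=(1-g_n)g_{n+1}$ in \eqref{Qrec}
gives
\begin{align*}
  F_{n+1}&=a_{n+1}(z-1)Q_n+g_{n+1}\big[Q_n-(1-g_n)zQ_{n-1}\big]\\
         &=a_{n+1}(zF_n-F_n^*)+g_{n+1}F_n^*.
\end{align*}
Now divide by $A_{n+1}$, noting that $F_n^*/A_n=\tau_nS_n^*$ and
$\tau_n(1-g_{n+1}/a_{n+1})=\bar b_n$.
\end{proof}

The formula for $b_n$ shows that
\begin{equation}\label{Mod}
  1-|b_n|^2=\frac{4g_{n+1}(1-g_{n+1})}{1+c_{n+1}^2}.
\end{equation}
For $\{g_n\}=\{M_n\}$ we have $b_n=\beta_n$. For $\{g_n\}=\{\ell_n\}$ we have
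$b_0=1$ and $b_n=-\alpha_{n-1}$, $n\ge1$. Hence the coefficients in both theorems
lie in the open unit disk, and the measures $\nu$ and $\mu$ are well defined.

\section{Orthogonality from the maximal parameter sequence}\label{SecMax}

\begin{proof}[\bf Proof of Theorem \ref{Main}]
\emph{Step 1: orthogonality on the circle.}
Take $g_n=M_n$ in Lemma \ref{Key}. Then $\{S_n\}$ satisfies the Szeg\H{o} recurrence
of $\nu$ with $S_0=1$. Therefore $Q_n-(1-M_n)Q_{n-1}$ is orthogonal in $L^2(\nu)$ to
$1,z,\dots,z^{n-1}$. We claim that
\begin{equation}\label{Mom}
  \int_\T\zeta^{-k}Q_n(\zeta)\,d\nu(\zeta)=\gamma_n,\quad 0\le k\le n.
\end{equation}
This is clear for $n=0$. Assume it for $n-1$. If $k<n$, the orthogonality just noted
shows that the integral equals $(1-M_n)\gamma_{n-1}=\gamma_n$. The case $k=n$ is the
complex conjugate of the case $k=0$, because $\zeta^{-n}Q_n=\overline{Q_n}$ on $\T$.
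This proves \eqref{Mom}, and by linearity
\begin{equation}\label{Rep}
  \int_\T\overline{f}\,Q_n\,d\nu=\gamma_n\,\overline{f(1)}
  \quad\mbox{for every polynomial $f$ of degree at most $n$.}
\end{equation}

\emph{Step 2: there is no mass at $1$.}
Let $\epsilon=\nu(\{1\})$ and $\p_n=Q_n(1)$. Both $\{\p_n\}$ and $\{\gamma_n\}$ are
real solutions of
\begin{equation}\label{Lin}
  y_n-y_{n+1}=d_{n+1}y_{n-1},\quad n\ge1.
\end{equation}
For $\{\p_n\}$ this is \eqref{Qrec} at $z=1$, with $\p_0=\p_1=1$. For $\{\gamma_n\}$
it holds because $\gamma_n-\gamma_{n+1}=M_{n+1}(1-M_n)\gamma_{n-1}$. Since $\nu$ has
infinite support, \eqref{Rep} with $f=Q_n$ gives
\[
  \gamma_n\p_n=\int_\T|Q_n|^2\,d\nu>\epsilon\,\p_n^2 .
\]
Thus $\p_n>0$, and $y_n=\gamma_n-\epsilon\,\p_n$ is a \emph{positive} solution of
\eqref{Lin}. The numbers $h_n=1-y_n/y_{n-1}$, $n\ge1$, therefore satisfy
\[
  h_n<1,\qquad (1-h_n)h_{n+1}=d_{n+1}>0,\qquad h_1=\frac{M_1}{1-\epsilon}>0 .
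\]
So $\{h_n\}$ is a parameter sequence, and maximality gives
$M_1/(1-\epsilon)\le M_1$. As $M_1>0$, we conclude that $\epsilon=0$, that is,
$\varphi(\R)=1$.

\emph{Step 3: return to the line.}
For $0\le j\le n$, the polynomial
\begin{equation}\label{Test}
  f_{j,n}(z)=\Big(\frac{z+1}{2}\Big)^{j}\Big(\frac{z-1}{2i}\Big)^{n-j}
\end{equation}
satisfies $f_{j,n}(\zeta)=x^j/(x-i)^n$ and $f_{j,n}(1)=\delta_{n,j}$. By \eqref{QP},
$\overline{f_{j,n}(\zeta)}\,Q_n(\zeta)=x^jP_n(x)/(x^2+1)^n$ for real $x$. Since
$\nu(\{1\})=0$, formula \eqref{Rep} with $f=f_{j,n}$ is \eqref{Orth}.
\end{proof}

\begin{remark}
Passing from a positive solution of \eqref{Lin} to a parameter sequence is a
classical device \cite{Ch,Wa}, and \eqref{Lin} also occurs in \cite{CCRV,IS}. The
point of Step~2 is to apply it to $\gamma_n-\epsilon\,\p_n$, which is the integral
of $Q_n$ over $\T\setminus\{1\}$.
\end{remark}

\section{Orthogonality from the minimal parameter sequence}\label{SecMin}

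In this section $F_n$ and $S_n$ are formed with $g_n=\ell_n$, and $\Phi_n$ denotes
the monic orthogonal polynomial of degree $n$ for $\mu$.

\begin{proof}[\bf Proof of Theorem \ref{Second}]
Since $b_0=1$, we have $S_1=z-1$. If $S_n=(z-1)\Phi_{n-1}$, then
$S_n^*=(1-z)\Phi_{n-1}^*$, and Lemma \ref{Key} with $b_n=-\alpha_{n-1}$ gives
\[
  S_{n+1}=(z-1)\big(z\Phi_{n-1}-\overline{\alpha}_{n-1}\Phi_{n-1}^*\big)
         =(z-1)\Phi_n .
\]
By induction,
\begin{equation}\label{Min}
  F_n=Q_n-(1-\ell_n)Q_{n-1}=A_n(z-1)\Phi_{n-1},\quad n\ge1 .
\end{equation}
In view of \eqref{QP} and $\zeta-1=2i/(x-i)$, this is \eqref{Phi}. By \eqref{Mod},
\[
  \int_\T|\Phi_n|^2\,d\mu=\prod_{j=2}^{n+1}\frac{4\ell_j(1-\ell_j)}{1+c_j^2},
\]
which is \eqref{Norm} because
$\prod_{j=1}^{n+1}d_{j+1}=\ell_{n+2}\prod_{j=2}^{n+1}\ell_j(1-\ell_j)$.

Now suppose that $M_1>0$. For $0\le k<n$, \eqref{Rep} shows that $Q_n$ and $Q_{n+1}$
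are orthogonal in $L^2(\nu)$ to $(z-1)z^k$. By \eqref{Min}, so is $(z-1)\Phi_n$.
Hence the $\Phi_n$ are also the monic orthogonal polynomials of $|\zeta-1|^2d\nu$,
and this measure is a multiple of $\mu$. Since
$\int_\T\zeta\,d\nu=\overline{\beta}_0$, its total mass is
$2\Re(1-\beta_0)=4M_1/(1+c_1^2)$. Thus
\begin{equation}\label{MuNu}
  d\mu(\zeta)=\frac{1+c_1^2}{4M_1}\,|\zeta-1|^2\,d\nu(\zeta),
\end{equation}
and the last assertion follows from $\nu(\T\setminus\{1\})=1$.
\end{proof}

Putting $z=1$ in \eqref{Min} shows that $\p_n=Q_n(1)$, the leading coefficient of
$P_n$, equals $\prod_{j=1}^n(1-\ell_j)$. Let $\psi$ be the measure $\mu$ carried
over by $\zeta$ to $\R\cup\{\infty\}$, where $\zeta(\infty)=1$.

\begin{coro}\label{PV}
For any recurrence \eqref{RII} and $0\le k\le n-1$,
\[
  \int_{\R\cup\{\infty\}}\Big[\frac{x^kP_n(x)}{(x^2+1)^{n-1}}
  -\delta_{n-1,k}\,\p_n\,(x-c_1)\Big]\,d\psi(x)=0,
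\]
where the integrand is extended to $\infty$ by continuity.
\end{coro}

\begin{proof}[\bf Proof]
From \eqref{Diff} and \eqref{Min} we get
$Q_n=A_nz\Phi_{n-1}+\overline{A}_n\Phi_{n-1}^*$. Both terms are orthogonal in
$L^2(\mu)$ to $z,\dots,z^{n-1}$. This settles the case $k\le n-2$, in which the
integrand is $\overline{\zeta f_{k,n-2}(\zeta)}\,Q_n(\zeta)$, with $f_{k,n-2}$ as in
\eqref{Test}.

For $k=n-1$ we may consequently replace $x^{n-1}$ by $(x+i)^{n-1}$. The integrand
becomes $T_n=P_n/(x-i)^{n-1}-\p_nP_1$. Now $T_1=0$, and \eqref{Phi} gives
$T_n-(1-\ell_n)T_{n-1}=2iA_n\Phi_{n-1}(\zeta)$ for $n\ge2$. The right hand side is
continuous on $\T$ and has integral zero, so the same is true of every $T_n$.
\end{proof}

\begin{remark}
Suppose that $\mu(\{1\})=0$ and that $m=\lim_{y\to\infty}\int_{-y}^yx\,d\psi(x)$
exists. Then Corollary \ref{PV} gives
\[
  \lim_{y\to\infty}\int_{-y}^{y}\frac{x^kP_n(x)}{(x^2+1)^{n-1}}\,d\psi(x)
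  =(m-c_1)\,\p_n\,\delta_{n-1,k},\quad 0\le k\le n-1,
\]
which is \cite[Thm.\,4.2]{IS}. Indeed, $\zeta/(\zeta-1)=(1-ix)/2$, so $m$ exists
exactly when the principal value $I$ of $\int_\T\zeta(\zeta-1)^{-1}d\mu$ does. The
condition $\mu(\{1\})=0$ is implicit in \cite{IS}, in the form $I+\bar I=1$.
\end{remark}

\section{Example}\label{SecEx}

Let $c_n=0$ and $d_{n+1}=1/4$ for $n\ge1$, so that
$Q_n(z)=2^{-n}(1+z+\dots+z^n)$. The solutions of \eqref{Lin} with $y_0=1$ are
$y_n=2^{-n}(1+tn)$. They are positive exactly when $t\ge0$, and the parameter
sequences are
\[
  g_n=1-\frac{y_n}{y_{n-1}}=\frac{1+t(n-2)}{2\,[1+t(n-1)]},\qquad 0\le t\le1 .
\]
For $t<1$, consider the measure $(1-t)\,d\theta/(2\pi)+t\,\delta_1$, where
$\zeta=e^{i\theta}$ and $\delta_1$ is the unit mass at $\zeta=1$. For $0\le k\le n$,
the integral of $\zeta^{-k}Q_n$ against it is $2^{-n}[(1-t)+t(n+1)]=y_n$. Its monic
orthogonal polynomials are therefore the $S_n$ of Lemma \ref{Key}.

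Thus Step 1 holds for each of these parameter sequences, but the passage to the real
line loses the mass $t$. Only the maximal sequence $M_n=1/2$, which corresponds to
$t=0$, loses nothing. For it, Theorem \ref{Main} reads
\[
  \frac1\pi\int_{-\infty}^{\infty}\frac{x^jP_n(x)}{(x^2+1)^{n+1}}\,dx
  =2^{-n}\,\delta_{n,j},\quad 0\le j\le n,
\]
and \eqref{MuNu} gives $d\mu=|\zeta-1|^2\,d\theta/(4\pi)$.

\end{document}
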